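# A Short Proof for Dynamic Entropy-Encoded Arrays in $O(1)$ Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blelloch, Hu, Kuszmaul, Li, and Zhou recently showed that an array of length $n$, with $m$ distinct symbols from $\Sigma$ and empirical entropy $H$, can be queried and updated in constant time while occupying
$$\log\binom{|\Sigma|}{m}+\Big(1+O\Big(\frac{\log\log n}{\log n}\Big)\Big)H+\frac{n}{\operatorname{polylog} n}$$
bits. We give a simpler proof of the full theorem. Each piece of the array is encoded with the frequencies that held when it was last written, and a cursor re-encodes the array cyclically at a fixed speed. A single inequality about stale frequencies bounds both the space and the time the cursor needs to go around. For alphabets of size $n\operatorname{polylog} n$, the construction is also deterministic.

## 1 Introduction

A dynamic array holds symbols $A[1],\dots,A[n]$ from a fixed alphabet $\Sigma$, and lets us read or overwrite any one of them. If each symbol $\sigma$ currently occurs $f_\sigma$ times, the natural target for its size is the empirical entropy
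$$H(A)=\sum_{\sigma:\,f_\sigma>0} f_\sigma\log(n/f_\sigma).$$
Reaching this target with constant-time operations is difficult for two reasons. An entry may be worth much less than one bit, so entries must be encoded jointly. Also, updates change the frequencies, and with them the right code for entries that nobody has touched.

Blelloch, Hu, Kuszmaul, Li, and Zhou [BHK+26] overcame both difficulties and proved the following.

**Theorem 1.1.** *Let $c>1$ be a constant, let the word size be $w=\Omega(\log n)$, and let $\Sigma=\{1,\dots,|\Sigma|\}$ with $|\Sigma|=2^{O(w)}$. In the virtual memory model, an array $A\in\Sigma^n$ can be maintained under queries and updates, in worst-case constant time per operation, using*
$$\log\binom{|\Sigma|}{m}+\Big(1+O\Big(\frac{\log\log n}{\log n}\Big)\Big)H(A)+O\Big(\frac{n}{\log^c n}\Big)$$
*bits, where $m$ is the current number of distinct symbols. The time and space bounds hold with high probability in $n$.*

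**This paper: many codes and one cursor.** The proof in [BHK+26], which is the only earlier one we know, builds four data structures on top of one another. Much of its complexity comes from keeping one code in force for about $H(A)/\log n$ updates. That code must anticipate symbols that will become frequent, which requires a hierarchy of placeholder symbols. It must then be replaced, which requires rebuilds that are scheduled by the entropy and separately deamortized. Both mechanisms must then be revised for larger alphabets.

We instead compute a fresh code after every $n/\operatorname{polylog} n$ updates and keep the last $\operatorname{polylog} n$ codes. A block of the array can name its code in $O(\log\log n)$ bits, which it is already allowed to waste. An entry is encoded only after it has been counted, so no code has to anticipate anything.

The resulting proof needs no placeholders, prefix codes, balanced trees, or succinct hash tables as black boxes. The algorithm never computes the entropy.

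### 1.1 Paper Overview

**Section 3: Sparse arrays.** We store short strings under integer keys, wasting $O(\log\log n)$ bits per key. This one structure holds our blocks, counters, buffers, and symbol table.

**Section 4: Near-linear alphabets.** This is the core of the proof. Order the occurrences of a symbol by their arrival. Whenever the $j$-th one was encoded, the first $j$ were all present. It follows that frequencies which are $u$ updates out of date cost only $O(u)$ extra bits. A short induction, using the same inequality, shows that the cursor keeps $u$ at $H(A)/\log n+n/\operatorname{polylog} n$.

**Section 5: Large alphabets.** We replace the symbols by stable handles from a range of size $n\operatorname{polylog} n$. Randomness is used only here.

### 1.2 Prior Work

Pătraşcu [Păt08] gave static entropy-encoded arrays with fast queries. Dynamic constant-time solutions for small alphabets are due to Jansson, Sadakane, and Sung [JSS12] and to Grossi, Raman, Rao, and Venturini [GRRV13]. The structure of [JSS12] already re-encodes in the background, with two code tables in use at a time.

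Several of our ingredients come from [BHK+26]:

- the division into chunks and variable-length blocks, re-encoded by table lookup;
- records grouped by length and reached through short pointers (see also [JSS12]);
- plain storage of rare symbols, and inequality (1) below;
- the reduction to stable handles, which builds on [DMPP06].

Our codebooks are in the spirit of Tunstall codes [Tun67], and we encode a block by its rank as in [FV07]. Charging about $\log(n/j)$ bits to the $j$-th occurrence of a symbol is familiar from adaptive coding, as is working with delayed counts [Gag07, GN09]. Section 5 uses one-round Feistel quotienting [ANS10]. For long symbols it follows [BFK+22] in leaving no slot empty.

What is new is the combination of time-stamped codebooks with a fixed-speed cursor, and its analysis in Section 4.

## 2 Preliminaries

Logarithms are binary, and $n$ is sufficiently large. Throughout,
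$$L=\log n,\qquad K=\lceil L^{c+1}\rceil,\qquad E=\lceil n/K\rceil .$$
Thus $O(EL)$ bits fit in the additive term of Theorem 1.1.

We use the word RAM. A *virtual memory* (VM) is a prefix of a tape that can grow or shrink by one word in a step, and its length is the space used. As usual, $O(1)$ registers are free, so space bounds are understood up to $O(1)$ words. We do not charge for preprocessing the initial array.

The operation sequence is arbitrary but independent of our random choices. A bound holds *with high probability* if, at each given moment, it fails with probability at most $n^{-a}$, for a constant $a$ of our choice. Answers will always be correct.

Except when handling symbols of a large alphabet, we work with words of $\Theta(L)$ bits, packed into the actual words. We need one standard fact about memory management. Appendix A proves it for completeness.

**Lemma 2.1** (see [LLYZ23, Remark 5.2]). *Suppose words have $\Omega(\log(BP))$ bits. Then $B$ VMs of at most $P^2$ words each can be simulated deterministically in one VM, with $O(BP)$ extra words and constant worst-case time per access or resizing step.*

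By concavity, $f\log(n/f)\ge L$ for $1\le f\le n/2$. At most one symbol occurs more than $n/2$ times, so
$$m\le 1+H(A)/L. \tag{1}$$

## 3 Dynamic Sparse Arrays

**Lemma 3.1.** *Let $n\le M\le nL^{O(1)}$. There is a deterministic structure, called a* sparse array, *that stores keys from $\{1,\dots,M\}$, each with a value of $O(L)$ bits. In constant worst-case time it can insert, delete, read, or overwrite a key, and find the largest key in $(i-K,i]$ for a given $i$. Its size is the total length of the values, plus $O(\log L)$ bits per key, plus $O(E)$ bits.*

*Proof.* Cut the key range into groups of $G$ consecutive keys, where $G\ge K$ is a power of two and $G=L^{O(1)}$. Store the keys of each group in a trie whose fanout is a power of two of order $\sqrt L$. The trie has constant depth, and we store only the nodes that have a key below them.

Each node is a record that begins with its *name*, namely its depth and its key prefix within the group. A leaf then holds its value. An internal node holds a digit and a pointer for each child. For each group and each of the $O(L)$ record lengths, the records of that length are packed in their own VM. A pointer is a fixed-width pair (length, index).

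Names and pointers take $O(\log L)$ bits, so the overhead is $O(\log L)$ bits per key. An internal node has $O(\sqrt L\log L)=o(L)$ bits, so tables of size $n^{o(1)}$ let us search or edit it in constant time. Reads and predecessor searches are ordinary trie walks in at most two groups.

An update appends new versions of the records on one root-to-leaf path and redirects the group's root pointer. It then removes the $O(1)$ obsolete records in decreasing order of index. If such a record is not last in its VM, we move the last record into its place. The name of the moved record leads us from the root to the one pointer that must be corrected.

Finally, combine the $O(LM/G)$ VMs, each of $O(G)$ words, by Lemma 2.1. Together with the root pointers, this costs $O(ML^2/\sqrt G)$ bits. That is $O(E)$ once $G$ is large enough. ∎

The same application of Lemma 2.1 lets any constant number of sparse arrays share a tape. Structures of fixed size are placed in front of them.

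As a first use, we can store all nonzero frequencies in binary, indexed by symbol, when $|\Sigma|\le nL^{O(1)}$. Since $\log f\le\log K+f/K$, inequality (1) shows that these *counters* take
$$O(m\log L+E)=O\big(H(A)\log L/L+E\big)\text{ bits.} \tag{2}$$

## 4 Dynamic Entropy-Encoded Arrays over a Near-Linear Alphabet

**Theorem 4.1.** *If $|\Sigma|\le nL^{O(1)}$, there is a deterministic structure with constant worst-case query and update time that always uses at most $(1+O(\log L/L))\,H(A)+O(EL)$ bits.*

We will compare several versions $A_s$ of the array. Write $H_s=H(A_s)$, and let $f_s(\sigma)$ be the frequency of $\sigma$ in $A_s$. The *weight* of $\sigma$ at time $s$ is
$$\omega_s(\sigma)=\log\big(n/f_s(\sigma)\big)\in[0,\infty].$$
The weight of a string is the sum of the weights of its symbols. In particular, $\omega_s(A_s)=H_s$.

### 4.1 Paying for Stale Frequencies

**Lemma 4.2.** *Let $A_r,\dots,A_t$ be arrays in which all but at most $u$ positions hold the same symbol throughout. For each position $i$, choose a time $s_i\in[r,t]$ and put $z_i=\omega_{s_i}(A_{s_i}[i])$. Call $i$* intact *if it holds the same symbol in $A_{s_i},\dots,A_t$. Then*
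$$\text{(a)}\ \ \sum_{i\text{ intact}}z_i\le H_t+u\log e,\qquad\qquad \text{(b)}\ \ \sum_{i=1}^n z_i\le H_t+2uL .$$
*In particular, $H_r\le H_t+2uL$.*

*Proof.* Fix a symbol $\sigma$ with $f=f_t(\sigma)>0$. List its positions in $A_t$ by the time since which they have held $\sigma$ without interruption, earliest first. Let $p$ be the number that have held it since time $r$.

If the $j$-th position $i$ on the list is intact, then the first $\max(j,p)$ positions all hold $\sigma$ at time $s_i$. Hence $z_i\le\log(n/\max(j,p))$. These bounds are nonnegative and nonincreasing in $j$, so the intact occurrences of $\sigma$ contribute at most
$$\int_0^f\log\frac{n}{\max(x,p)}\,dx=f\log\frac nf+(f-p)\log e .$$
The numbers $f-p$ sum to at most $u$ over all symbols, which gives (a).

At most $u$ positions are not intact, and every $z_i$ is at most $L$, which gives (b). For the last statement, take $s_i=r$ for all $i$. ∎

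### 4.2 Encoding Blocks with Codebooks

Group the updates into *batches* of $E$. From now on, $A_t$ is the array after batch $t$, and $A_0$ is the initial array. Let $T=K^d$, where the constant $d$ is chosen in Claim 4.3. Put $\theta=\log(n/T)$, and note that $\theta\ge 2L/3$.

**Books.** *Book $t$* lists, in order of weight, all nonempty strings $x$ of length at most $K$ with $\omega_t(x)\le\theta$. We call these strings *phrases*. Every nonempty substring of a phrase is a phrase. A phrase is *light* if its weight is at most $L/3$, so the light phrases form an initial segment of the book.

The values $2^{-\omega_t(x)}$ sum to $1$ over the strings of any one length. Hence at most $K2^z$ phrases have weight at most $z$. It follows that the book has at most $Kn/T$ phrases, that at most $Kn^{1/3}$ of them are light, and that a phrase $x$ has rank at most $K2^{\omega_t(x)}$.

Only the latest $K+2$ books are kept. Section 4.4 shows that no older book is ever needed.

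**Blocks.** Cut the positions into $E$ fixed *chunks* of at most $K$ consecutive positions. Each chunk is partitioned into intervals called *blocks*. A block has a *stamp* $s$, and its content $x$ is either a phrase of book $s$ or a single symbol that is not in book $s$.

The block is represented by a *token*. This consists of $s\bmod(K+2)$, a bit that distinguishes the two cases, and then either the rank of $x$ in binary or the symbol itself. In the second case, $\log|\Sigma|\le\theta+O(\log L)$ and $\theta<\omega_s(x)$. So in both cases
$$\text{the token has at most }\ \omega_s(x)+O(\log L)\ \text{ bits.} \tag{3}$$

A sparse array maps the first position of each block to its token. To read position $i$, we find the largest key in $(i-K,i]$ and take the symbol from the token or from the phrase that it names.

**Tables.** The *greedy parse* of a string under book $t$ repeatedly cuts off the longest prefix that is a phrase, or a single symbol if no prefix is. When book $t$ is the newest, we keep the following tables.

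1. For each phrase of each kept book: its length, its symbols, the tokens of its prefixes and suffixes in that book, and the tokens of its greedy parse under book $t$.
2. For each pair of light phrases of book $t$ with total length at most $K$: the token of their concatenation. The concatenation is a phrase because $2L/3\le\theta$.
3. A sparse array that maps each one-symbol phrase of book $t$ to its rank.

**Claim 4.3.** *For a large enough constant $d$, the books and tables fit in $O(E)$ bits. Given the symbols with $f_t(\sigma)\ge T$ and their frequencies, we can build book $t$ and recompute the tables in $O(E)$ time and $O(E)$ bits of workspace.*

*Proof.* Only the given symbols can occur in a phrase. Sort them by weight. Generate the phrases depth-first, extending each phrase by the symbols in sorted order until the first failure. Each phrase accounts for one success and at most one failure. Weights are compared exactly, by comparing products of $O(KL)$ bits.

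Sort the phrases by weight, and also lexicographically so that binary search converts a string to its rank. Each table entry can now be computed naively in $K^{O(1)}$ time. The total time and space are $(n/T+n^{2/3})K^{O(1)}+O(E)$, where the exponent does not depend on $d$. This is $O(E)$ for large $d$. ∎

### 4.3 Processing a Batch

**Re-parsing a chunk.** To re-parse a chunk under the newest book $t$, we make two passes over its blocks.

1. Replace each block by its greedy parse under book $t$, using table 1, or table 3 for a plain symbol.
2. Scan from left to right. If the current block and the next one are both light, merge them using table 2. Otherwise, advance.

All resulting blocks have stamp $t$. The *cost* of the re-parse is the number of blocks between the two passes. It lies between $1$ and $K$, and the running time is proportional to it.

**Claim 4.4.** *Suppose a chunk has $b$ blocks and its content has weight $z$ at time $t$. Re-parsing it costs at most $b+3z/L$ and leaves at most $1+6z/L$ blocks.*

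*Proof.* Two consecutive pieces of a greedy parse have total weight more than $\theta\ge2L/3$, since otherwise the first could have been longer. So a block of weight $z'$ yields at most $1+3z'/L$ pieces. After the second pass, no two adjacent blocks are both light, and at most $3z/L$ blocks are not light. ∎

**The algorithm.** An update is simply recorded in the *buffer* of its batch. The buffer consists of a list of the positions written and a sparse array with the latest value of each. While batch $t+1$ arrives, we run *job $t$*, which changes the array held in the blocks from $A_{t-1}$ to $A_t$.

1. **Count.** For each position in the buffer of batch $t$, read its old value from the blocks and adjust the counters. List the symbols with $f_t(\sigma)\ge T$. Each was on the previous list or was written in batch $t$, so there are $O(E)$ candidates, and a sparse array removes repetitions. Build book $t$ and the tables.
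2. **Write.** For each position $i$ in the buffer, make $A_t[i]$ a block of its own with stamp $t$. The parts of the old block to the left and right of $i$, if nonempty, become blocks with the old stamp. Then empty the buffer.
3. **Sweep.** Re-parse chunks in cyclic order, starting where the previous job stopped, until their total cost reaches $100E$.

Preprocessing counts as job $0$. It builds the counters, book $0$ and the tables, makes each entry a block, and re-parses every chunk.

A query looks in the at most two buffers, newer first, and then in the blocks.

**Running time.** Every job $t\ge1$ takes $O(E)$ time. Performing a constant number of its steps per update therefore completes it by the end of batch $t+1$.

Queries remain correct between steps. Each write and each merge is a single constant-time step. When a block is replaced by its greedy parse, we insert the pieces from right to left, so the old token continues to serve the positions not yet covered.

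### 4.4 Bounding the Length of a Sweep

For the moment, suppose that no book is discarded. Let $k_t=\lfloor H_t/(EL)\rfloor+1$, so that
$$H_t/L\le k_tE\le H_t/L+E .$$

**Lemma 4.5.** *For every $t\ge0$:*

*(i) each chunk is re-parsed by some job $s$ with $t-k_t<s\le t$;*

*(ii) after job $t$ there are at most $21k_tE$ blocks.*

*Proof.* We use induction on $t$. Put $u=k_tE$ and $r=\max(0,t-k_t)$. Jobs $r+1,\dots,t$ write at most $u$ positions, and these writes add at most $2u$ blocks. Since $H_t\le uL$, Lemma 4.2(b) gives the following.

> $(*)$ If each chunk is weighed at one time in $[r,t]$, using its content and the frequencies at that time, then the weights sum to at most $3uL$.

(i) If $t<k_t$, job $0$ qualifies. Otherwise $r=t-k_t<t$. By $(*)$ we have $H_r\le3uL$, so $k_rE\le 4u$. By induction, there were at most $84u$ blocks after job $r$.

Suppose that jobs $r+1,\dots,t$ miss some chunk. Because the order is cyclic, they re-parse no chunk twice. By Claim 4.4 and $(*)$, their total cost is at most $84u+2u+9u=95u$. But each of these $k_t$ jobs spends at least $100E$, for a total of at least $100u$. This is a contradiction.

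(ii) By (i), the last re-parse of each chunk took place at a time in $[r,t]$. By Claim 4.4 and $(*)$, these re-parses left at most $E+18u\le19u$ blocks. Later writes added at most $2u$. ∎

Since $H_t\le nL$, we have $k_t\le K+1$. By (i), all stamps after job $t$ are at least $t-K$. Job $t+1$ therefore needs only books $t-K,\dots,t+1$, which are the ones we keep.

**Putting the pieces together.** Consider the state after job $t$, with $r$ and $u$ as above. Let $s_i$ be the stamp of the block containing position $i$. Then $s_i\in[r,t]$ by Lemma 4.5(i). A write gives a position the stamp of its batch, and the stamp of a position never decreases, so every position is intact.

By (3), Lemma 3.1, Lemma 4.2(a), and Lemma 4.5(ii), the blocks occupy at most
$$H_t+u\log e+21u\cdot O(\log L)+O(E)=H_t+O\big(H_t\log L/L+E\log L\big)$$
bits. The counters obey (2). The books, tables, and buffers take $O(EL)$ bits.

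At an arbitrary moment, let $t$ be the last completed job. Only $O(E)$ steps have run since then, so the space has grown by $O(EL)$ bits. The current array $A$ differs from $A_t$ in at most $2E$ positions, so $H_t\le H(A)+4EL$ by Lemma 4.2. This proves Theorem 4.1. ∎

## 5 Dynamic Entropy-Encoded Arrays over a Large Alphabet

We now prove Theorem 1.1. By Theorem 4.1, we may assume $|\Sigma|\ge n$.

We give the symbols that are present distinct *handles* from a range of size $nL^{O(1)}$. A symbol keeps its handle for as long as it is present. Theorem 4.1 stores the array of handles, whose entropy is $H(A)$. A separate set of counters, updated immediately and bounded by (2), tells us when a symbol disappears and its handle can be freed. An update removes the old occurrence before adding the new one.

It remains to assign handles and to translate in both directions, in constant time and in
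$$m\log(|\Sigma|/n)+O(m\log L+EL) \tag{4}$$
bits, with high probability. This suffices, because $m\log(|\Sigma|/n)\le m\log(|\Sigma|/m)\le\log\binom{|\Sigma|}{m}$, and (1) bounds the term $m\log L$.

We use four standard facts.

- **Fingerprints** [DHKP97]. There is a random map $\phi$ from $O(w)$-bit strings to $O(L)$-bit strings, stored in $O(1)$ words and evaluated in constant time, that is injective on any fixed set of $O(n^2)$ strings with high probability.
- **High independence** [Sie04, Tho13]. There is a random function from $O(L)$-bit strings to strings of any given length $O(L)$, stored in $O(\sqrt n)$ bits and evaluated in constant time, that is uniform and $n^{\Omega(1)}$-wise independent conditioned on an event of high probability.
- **Ordinary dictionaries** [DM90]. For $s=n^{\Omega(1)}$, up to $s$ keys and values of $O(L)$ bits can be kept in $O(sL)$ bits. Answers are always correct, and each operation takes constant time with high probability. (Pad with dummy keys so that the probability is in terms of $n$.)
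- **A tail bound** [BR94]. Let $k\ge4$ be even, and let $X$ be a sum of $k$-wise independent indicators with $\mathbb E X=\mu$. Then $\Pr[|X-\mu|\ge\Delta]\le8\big((k\mu+k^2)/\Delta^2\big)^{k/2}$.

### 5.1 Assigning Handles

Let $N\in[n/K^3,2n/K^3)$ and $R\in[K^7,2K^7)$ be powers of two, and let $\ell=\lceil L\rceil$. Write a symbol in binary as $\sigma=(x,y)$, where $x$ has $\log N$ bits. The *remainder* $y$ then has
$$v=\lceil\log|\Sigma|\rceil-\log N=\log(|\Sigma|/n)+O(\log L)$$
bits.

Let $h$ and $g$ have ranges of size $N$ and $R$. Each applies $\phi$ and then its own highly independent function. The *bin* of $\sigma$ is $b=x\oplus h(y)$, and its *home handle* is $(b,g(\sigma))$.

An arriving symbol takes its home handle if that is free. Otherwise it *overflows*. It pops a handle from a stack of $2\ell N$ spare handles, and an ordinary dictionary of that capacity maps $\phi(\sigma)$ to this handle. If the stack is empty, or the fingerprint is already in the dictionary, the symbol takes one of $n$ *emergency* handles instead. These are assigned and searched by exhaustive scan, and searches skip the scan when none is in use. A departing symbol undoes these steps.

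Under each handle in use, a sparse array stores $y$. If the handle is not a home handle, it also stores $x$. A home handle determines $x=b\oplus h(y)$, so any handle can be decoded in constant time. To find the handle of $\sigma$, we decode its home handle, the handle stored under $\phi(\sigma)$, and any emergency handles, and compare the results with $\sigma$.

**Claim 5.1.** *At any fixed moment, with high probability:*

*(a) each bin contains at most $m/N+K^2\le2K^3$ present symbols;*

*(b) in each bin, fewer than $2\ell$ present symbols have overflowed;*

*(c) no emergency handle is in use.*

*Proof.* For (a) and (b), the only relevant symbols are those present now or at the latest arrival of a symbol present now. There are $O(n^2)$ of them, and they are determined by the operation sequence. So we may condition on $h$ and $g$ being independent of each other and $2\ell$-wise independent on the relevant arguments.

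(a) Fix a bin $b$. For each remainder $y$, the only symbol with that remainder that can lie in $b$ is $(b\oplus h(y),y)$. The load of $b$ is therefore a sum of $2\ell$-wise independent indicators, one for each $y$, with total mean $m/N\le K^3$. The tail bound with $\Delta=K^2$ gives failure probability $8\cdot(O(L/K))^{\ell}=n^{-\omega(1)}$.

(b) Fix an $h$ for which (a) holds now and at the arrival of each present symbol, and fix a bin. Join each of its present symbols to the symbols that were in the bin when it arrived. This graph has at most $4K^6$ edges and does not depend on $g$.

A symbol that has overflowed agrees under $g$ with one of its neighbors. If there are $2\ell$ such symbols, the agreeing edges cover at least $2\ell$ vertices, so they contain a forest with $\ell$ edges. All edges of a given such forest agree with probability $R^{-\ell}$. The failure probability is thus at most $(4K^6/R)^{\ell}=n^{-\omega(1)}$. A union bound over the bins completes (a) and (b).

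(c) Apply (b) and the injectivity of $\phi$ at the arrival of each present symbol. With high probability, each of them found a nonempty stack and an unused fingerprint. ∎

All operations therefore take constant time with high probability. The stack, the dictionary, and the stored parts $x$ take $O(\ell NL)=O(E)$ bits. If $v=O(L)$, then Lemma 3.1 stores the remainders in $mv+O(m\log L+E)$ bits, which gives (4). This proves Theorem 1.1 for alphabets of polynomial size.

### 5.2 Storing Long Remainders

Finally, suppose that $v\ge CL$ for a sufficiently large constant $C$. Only the storage of the remainders changes. They no longer fit in a sparse array, and we cannot afford unused room between them.

Divide the tape into *slots* of $v$ bits, and let slot $j$ belong to bin $j\bmod N$. The $m$ remainders occupy an interval of $m$ consecutive slots. An arriving remainder is appended to the interval, and a departing one is overwritten by the last.

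Everything else lies on a prefix of the tape before this interval. The prefix always has $O(nL)$ bits, so slot numbers are $O(n)$. An update performs $O(1)$ sparse-array modifications, including those described below, so it changes the length of the prefix by $O(L)\le v$ bits. By moving at most one remainder per update from one end of the interval to the other, we keep the gap after the prefix between $v$ and $4v$ bits. This is $O(1)$ words.

**Keeping remainders in their bins.** A remainder is *displaced* if its slot does not belong to its symbol's bin. Each bin $b$ has two doubly linked lists. The list $\mathrm{Out}_b$ holds its own displaced remainders, and $\mathrm{In}_b$ holds the displaced remainders in its slots. We keep at least one of the two lists empty.

Placing a remainder in a new slot raises $\sum_b\min(|\mathrm{Out}_b|,|\mathrm{In}_b|)$ by at most $2$. If both lists of a bin are nonempty, we swap a member of one with a member of the other. This shortens both lists and lengthens none. So two swaps per placement restore the invariant.

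If $\mathrm{Out}_b$ is nonempty, then all slots of $b$ in the interval hold its own remainders, and there are at least $\lfloor m/N\rfloor$ such slots. By Claim 5.1(a), $|\mathrm{Out}_b|\le K^2+1$. Hence only $O(NK^2)=O(E)$ remainders are displaced, with high probability.

**Pointers.** Sparse arrays map handles to slots and slots to handles, and they also hold the list links. If a symbol has its home handle and its remainder is not displaced, then the handle and the slot $j$ each determine the bin. The two pointers need to store only $\lfloor j/N\rfloor$ and $g(\sigma)$, which take $O(\log L)$ bits.

With high probability there are $O(E)$ other symbols. Each of them, and each of the $2N$ list heads, takes $O(L)$ bits. The total is $mv+O(m\log L+EL)$ bits. This is (4), and it completes the proof of Theorem 1.1. ∎

## References

[ANS10] Y. Arbitman, M. Naor, G. Segev. Backyard cuckoo hashing: Constant worst-case operations with a succinct representation. FOCS 2010.

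[BFK+22] M. A. Bender, M. Farach-Colton, J. Kuszmaul, W. Kuszmaul, M. Liu. On the optimal time/space tradeoff for hash tables. STOC 2022.

[BHK+26] G. E. Blelloch, Y. Hu, W. Kuszmaul, T. Li, R. Zhou. Dynamic entropy-encoded arrays in $O(1)$ time with nearly optimal space. FOCS 2026. arXiv:2608.06066.

[BR94] M. Bellare, J. Rompel. Randomness-efficient oblivious sampling. FOCS 1994.

[DHKP97] M. Dietzfelbinger, T. Hagerup, J. Katajainen, M. Penttonen. A reliable randomized algorithm for the closest-pair problem. *J. Algorithms*, 1997.

[DM90] M. Dietzfelbinger, F. Meyer auf der Heide. A new universal class of hash functions and dynamic hashing in real time. ICALP 1990.

[DMPP06] E. D. Demaine, F. Meyer auf der Heide, R. Pagh, M. Pătraşcu. De dictionariis dynamicis pauco spatio utentibus. LATIN 2006.

[FV07] P. Ferragina, R. Venturini. A simple storage scheme for strings achieving entropy bounds. *Theoret. Comput. Sci.*, 2007.

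[Gag07] T. Gagie. Dynamic Shannon coding. *Inform. Process. Lett.*, 2007.

[GN09] T. Gagie, Y. Nekrich. Worst-case optimal adaptive prefix coding. WADS 2009.

[GRRV13] R. Grossi, R. Raman, S. S. Rao, R. Venturini. Dynamic compressed strings with random access. ICALP 2013.

[JSS12] J. Jansson, K. Sadakane, W.-K. Sung. CRAM: Compressed random access memory. ICALP 2012.

[LLYZ23] T. Li, J. Liang, H. Yu, R. Zhou. Dynamic "Succincter". FOCS 2023.

[Păt08] M. Pătraşcu. Succincter. FOCS 2008.

[Sie04] A. Siegel. On universal classes of extremely random constant-time hash functions. *SIAM J. Comput.*, 2004.

[Tho13] M. Thorup. Simple tabulation, fast expanders, double tabulation, and high independence. FOCS 2013.

[Tun67] B. P. Tunstall. *Synthesis of Noiseless Compression Codes.* PhD thesis, Georgia Institute of Technology, 1967.

## A Proof of Lemma 2.1

Store the VMs in a contiguous pool of pages of $P$ words. A fixed region of $O(BP)$ words holds a page table for each VM and the owner of each page.

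A VM takes a page when it runs out of room, and returns its last page when two of its pages are empty. It must shrink at least $P$ times between two returns. So any $k$ consecutive operations return at most $B+k/P$ pages.

Returned pages become *holes*, kept in a doubly linked list. A request for a page takes a hole if there is one, and extends the pool otherwise.

While holes exist, a background task removes the last page of the pool. If that page is or becomes a hole, it is dropped. Otherwise it is copied into a hole at two words per operation, with writes going to both copies, and its owner is then redirected. The target of the copy is handed to a request only if it is the only hole, in which case the copy is abandoned.

As long as holes exist, the pool does not grow, and at least one hole disappears every $P$ operations. So there are always $O(B)$ holes. The pool therefore exceeds the total length of the VMs by $O(BP)$ words. We keep the physical VM at exactly this upper bound, which changes by one word at a time. ∎
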